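# Tracing invariant manifolds of planar maps with an optimal number of map evaluations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a method that traces the first $n$ primary segments of an invariant manifold of an analytic planar map within a prescribed error $\varepsilon$. It needs $O((n+\log(1/\varepsilon))^2)$ calls to the map, whereas mapping-refinement and interpolant-mapping methods need exponentially many in $n$. The error bound is proved along the whole curve, folds included, with no hyperbolicity assumption away from the saddle. When the segments grow exponentially, the remaining arithmetic is proportional to the length of the curve. We also show that, for every bounded manifold with a transverse homoclinic point, no deterministic method achieves the same guarantee with a smaller order of calls.

## I. Introduction

The stable and unstable manifolds of a saddle organize transport in chaotic planar maps. In many applications, such as field line tracing in tokamaks, each evaluation of the map requires integrating a differential equation. A tracing method is then judged by its accuracy and by the number of calls it makes to the map.

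Most methods grow the manifold from a short arc near the saddle and insert points where it is poorly resolved [1,2]. You, Kostelich and Yorke [3] showed how to guarantee a prescribed distance between computed and true images of a curve, and Goodman and Wróbel [4] introduced high-order splines. The parameterization method [5] gives accurate local arcs. Wittig *et al.* [6] continue such arcs into rigorous enclosures with Taylor models, and Kalies, Kepley and Mireles James [7] do so for flows, subdividing according to the decay of the Taylor coefficients. These validated methods certify a completed run. We are not aware of an a priori bound on the number of arcs they need, or of a lower bound on the number of calls.

Our starting point is the work of Ciro, Caldas, Viana and Evans [8]. Assuming that the $n$th primary segment grows like $e^{\chi n}$, they count about $ne^{\chi n}$ calls for an exact mapping-refinement method. They reduce this to $e^{\chi n}$ by refining each segment on an interpolant of the previous one. The accuracy of this faster method is observed numerically and attributed to compression across the manifold.

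Here we reduce the number of calls to order $n^2$, prove the accuracy, and show that this order is optimal. We sample the map once and build local polynomial models of it. We then map polynomial arcs whose degree decreases from one segment to the next. The early segments, whose errors are amplified most, are short, so computing them more accurately is cheap.

Several ingredients are known. Replacing an expensive map by an interpolant is an old idea [9], and our arcs resemble those of [6,7]. Counting arcs over blocks of iterations follows Yomdin [10], and perturbations invisible at the sampled points are standard in information-based complexity [11]. To our knowledge, the new results are the accuracy and cost bounds for the graded scheme and the matching lower bounds.

Section II states the results. Section III describes the method and proves its accuracy, and Sect. IV bounds its cost. Section V proves the lower bounds on the number of calls. Section VI treats two examples, and Sect. VII concludes.

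## II. Invariant manifolds and primary segments

In this section we fix the class of maps and define the tracing problem.

The phase space $M$ is the plane, the cylinder or the torus. We use the maximum norm and perform local calculations in a lift to the plane. Let $T_0$ be a real-analytic diffeomorphism of $M$ with a saddle fixed point whose unstable eigenvalue is positive. Periodic saddles, negative eigenvalues and stable manifolds are covered by passing to a power or to the inverse.

Let $K$ be a compact set containing the saddle in its interior. Choose $r>0$ so that $T_0$ is holomorphic and bounded on the complex $2r$-neighborhood $\Omega$ of $K$. Let $\mathcal U$ be the set of analytic diffeomorphisms $T$ of $M$ that extend to $\Omega$ with $|T-T_0|\le\eta$, where $\eta>0$ is small and fixed. Decreasing $r$ and $\eta$, we may assume that on the complex $r$-neighborhood of $K$
$$\|DT\|\le\Lambda,\qquad \Lambda\ge2,\qquad \Lambda r\le1 .$$
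We put $\rho=r/64$. The positive constants $C,c$ may change from line to line. They depend on these fixed data, but not on $n$, $\varepsilon$ or $T\in\mathcal U$.

Each $T\in\mathcal U$ has a saddle $x^*$ near that of $T_0$, with eigenvalue $\lambda>1$ and a continuously chosen unit eigenvector $v$. Its unstable manifold has the parameterization [5]
$$T(W(t))=W(\lambda t),\qquad W(0)=x^*,\qquad W'(0)=v. \tag{1}$$
We need the following standard stability property.

**Lemma 1.** *Let $B\subset\Omega$ be a polydisc centered at $x^*$. There are $\tau_0,\delta_0,C>0$, depending on $B$, with the following property. If $Q$ is holomorphic on $B$, real on real points, and $|Q-T|\le\delta\le\delta_0$ on $B$, then its parameterization $W_Q$ is holomorphic for $|t|<\tau_0$, and there $|W_Q-W|+|\lambda_Q-\lambda|\le C\delta$.*

*Proof.* The saddle $x_Q$, the Jacobian $A=DQ(x_Q)$ and the pair $\lambda_Q,v_Q$ are Lipschitz functions of $Q$. Write $W_Q=x_Q+tv_Q+w(t)$ and let $R$ be the nonlinear part of $Q$ at $x_Q$. Equation (1) becomes
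$$w(t)=Aw(t/\lambda_Q)+R\big(tv_Q/\lambda_Q+w(t/\lambda_Q)\big).$$
Use the norm $\sup_{|t|<\tau_0}|w(t)|/|t|^2$ in an eigenbasis of $DT(x^*)$. The linear term has norm at most $\lambda^{-1/2}$ for small $\delta_0$. The other term has norm at most $C(1+\tau_0\|w\|)^2$ and Lipschitz constant $O(\tau_0)$ on a fixed ball. For small $\tau_0$ the right side is therefore a uniform contraction of a ball. It is Lipschitz in $Q$ by Cauchy's estimates, and so is its fixed point. ∎

Fix a small $\tau<\tau_0/8$, with $\tau_0$ taken for the polydisc of radius $2\rho$, such that $|W-x^*|\le\rho/8$ for $|t|\le8\tau$. Define
$$\gamma_0(s)=W\!\Big(\tau\,\frac{1+s}{2}+\frac{\tau}{\lambda}\,\frac{1-s}{2}\Big),\qquad \gamma_k=T^k\circ\gamma_0,\qquad -1\le s\le1. \tag{2}$$
The image $P_k$ of $\gamma_k$ is the $k$th primary segment of the branch $\Gamma=W((0,\infty))$. We denote its length by $L_k$.

An algorithm may know $T_0$ and the fixed data, but it learns about $T$ only through *calls*, which return $T(\xi)$ at real points $\xi$ of its choice. It *traces $n$ segments with accuracy $\varepsilon$* if, for every $T\in\mathcal U$, it returns curves $\bar\gamma_k$ with
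$$\max_{s}|\bar\gamma_k(s)-\gamma_k(s)|\le\varepsilon \tag{3}$$
for every $k\le n$ such that $P_0,\dots,P_k\subset K$. Like the exact method of [8], condition (3) keeps track of the seed of each point. It implies the same bound in the Fréchet and Hausdorff distances. Apart from calls, we count real arithmetic operations, comparisons and square roots.

**Theorem 1.** *For $n\ge1$ and $0<\varepsilon\le1/2$, the method of Sect. III traces $n$ segments with accuracy $\varepsilon$, by continuous piecewise polynomial curves, using at most*
$$C\,(n+\log(1/\varepsilon))^2$$
*calls. If $P_0,\dots,P_n\subset K$, it produces at most $C\mathcal L_n$ arcs and performs at most $C\mathcal L_n\log^3(1/\varepsilon)$ operations, where*
$$\mathcal L_n=\sum_{k=0}^n L_k\,e^{C\sqrt{n-k}} .$$

In particular, suppose that for some $G,\chi>0$
$$L_k\le G\,e^{-\chi(n-k)}L_n\qquad(0\le k\le n), \tag{4}$$
as happens under the exponential growth assumed in [8]. Then $\mathcal L_n=O(L_n)$, so the work per unit length is bounded independently of $n$.

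**Theorem 2.** *Suppose that the branch $\Gamma$ of $T_0$ contains a transverse homoclinic point and that its closure lies in the interior of $K$. For sufficiently small $\varepsilon$ and every $n\ge C\log\log(1/\varepsilon)$, any deterministic algorithm that traces $n$ segments with accuracy $\varepsilon$ makes at least*
$$c\,(n+\log(1/\varepsilon))^2$$
*calls on $T_0$. If (3) is weakened to Hausdorff distance at most $\varepsilon$ from each $P_k$, it still makes at least $c\log^2(1/\varepsilon)$ calls.*

The calls in Theorem 2 may be adaptive. If $T_0$ preserves area, the theorem also holds for algorithms required to work only on area-preserving maps.

## III. Graded-mapping method

In this section we construct the method and bound its error. We do not rely on compression across the manifold, since the normal direction at the tip of a fold may later be stretched. Instead we allow every error to grow by the factor $\Lambda$ at each step.

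Fix an integer $a$ with $2^a\ge\rho^{-2}$, so that $2^a\ge4096\Lambda^2$. The degree and the tolerance for segment $k$ are
$$d_k=\lceil\log_2(1/\varepsilon)\rceil+a(n-k+1),\qquad \varepsilon_k=\rho\,2^{-d_k}. \tag{5}$$

### A. The polynomial model

Take a square grid of spacing $2\rho$, adjusting $r$ so that the spacing divides the periods of $M$, if any. Keep the finitely many grid points within $2\rho$ of $K$. Around each such point $x_c$, sample $T$ on a product grid of $(D+1)^2$ nodes in the real square of half-side $2\rho$. The *model* $Q$ is the interpolant of degree $D$ in each variable.

On the polydisc of radius $60\rho$ about $x_c$, the map is holomorphic and $|T-T(x_c)|\le1$. By Hermite's remainder formula, interpolation in one variable has error on the disc of radius $4\rho$ at most
$$\kappa=\tfrac{60}{56}\big(\tfrac{6}{58}\big)^{D+1}$$
times the supremum on the large disc. In two variables the error is at most $2\kappa+\kappa^2$. Hence
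$$|Q-T|\le8^{-D}\quad\text{on the polydisc of radius $4\rho$ about $x_c$.} \tag{6}$$

We build these models for all powers of two $D\le Cd_0$. This takes $O(d_0^2)$ calls and $O(d_0^3)$ operations. The map is never called again, which proves the call count in Theorem 1.

### B. Arcs and the first segment

An *arc* is a pair $(I,p)$, where $I$ is a dyadic subinterval of $[-1,1]$ and $p(z)=\sum p_jz^j$ is a polynomial with coefficients in $\mathbb R^2$. The local variable $z\in[-1,1]$ parameterizes $I$ affinely, and $\gamma_k^I(z)$ denotes $\gamma_k$ in this variable. The *size* of the arc is
$$\sigma(p)=\sum_{j\ge1}2^j|p_j| .$$
Bisection replaces $p$ by the polynomials $p((z\pm1)/2)$ on the two halves of $I$. This is exact, and the complex unit discs of the halves lie inside that of $I$. It also reduces the size by at least one half, because $(3/4)^j-(1/4)^j\le1/2$.

To represent $P_0$, take the model nearest the saddle of $T_0$, with $D\ge d_0+C$. In $O(D)$ Newton steps we find $\hat x$ with $|Q(\hat x)-\hat x|\le8^{-D}$. Subtracting this residual from $Q$ makes $\hat x$ an exact fixed point. The Taylor coefficients of $W_Q$ then follow recursively from (1), each by inverting $DQ(\hat x)-\lambda_Q^j$. Updating the intermediate series one order at a time, we reach degree $d_0$ in $O(d_0^3)$ operations.

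Insert this Taylor polynomial and $\lambda_Q$ in (2), and call the result $p$. By Lemma 1, $|W_Q-\hat x|\le\rho/4$ for $|t|\le8\tau$. Cauchy's estimates then give
$$\sigma(p)\le\rho,\qquad |p-\gamma_0|\le C8^{-D}+\tfrac{\rho}{4}8^{-d_0}\le\varepsilon_0\quad(|z|\le1). \tag{7}$$
This is the only arc of level $0$.

### C. Refinement procedure

To obtain level $k$, apply the following steps to each arc $(I,p)$ of level $k-1$.

1. Find the grid point nearest to $p(0)$. If it has no model, stop. Otherwise let $Q$ be its model of least degree $D\ge d_k$.
2. Compute the Taylor polynomial $q$ of degree $d_k$ of $Q\circ p$.
3. If $\sigma(q)\le\rho$, accept $(I,q)$ at level $k$. Otherwise bisect $(I,p)$ and apply these steps to both halves.

As in [8], refinement takes place in the previous segment. Each trial costs $O(d_k^3)$ operations with truncated power series.

For the analysis, let $\omega_k(I)$ be the diameter of $\gamma_k^I(\{|z|<4\})$, or $\infty$ if $\gamma_k^I$ has no holomorphic extension to that disc.

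**Lemma 2.** *Suppose $P_0,\dots,P_k\subset K$. Then level $k$ is completed, and each of its arcs satisfies*
$$|q-\gamma_k^I|\le3\Lambda\varepsilon_k\qquad(|z|\le1). \tag{8}$$
*A trial on $I$ at level $k$ is accepted whenever $\omega_k(I)\le\rho/2$.*

*Proof.* The case $k=0$ is (7). Consider a trial $(I,p)$ at level $k\ge1$. By induction, $\sigma(p)\le\rho$ and $|p-\gamma_{k-1}^I|\le3\Lambda\varepsilon_{k-1}\le\rho$ on the unit disc.

The grid point $x_c$ of step 1 is thus within $2\rho$ of $K$, so it has a model. Both $p(\{|z|\le2\})$ and $\gamma^I_{k-1}(\{|z|\le1\})$ lie within $3\rho$ of $x_c$. By (5) and (6),
$$|Q\circ p-\gamma_k^I|\le 8^{-d_k}+3\Lambda^2\varepsilon_{k-1}\le\varepsilon_k/8\qquad(|z|\le1), \tag{9}$$
$$|Q\circ p-Q(p(0))|\le\Lambda\sigma(p)+\varepsilon_k/8\le2\Lambda\rho\qquad(|z|\le2). \tag{10}$$

By (10), truncation at degree $d_k$ changes $Q\circ p$ by at most $2\Lambda\varepsilon_k$ on the unit disc. Together with (9), this gives (8).

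Equation (10) also gives $\sigma(q)\le d_k\Lambda\sigma(p)+\rho/16$. Since bisection halves $\sigma(p)$, the refinement terminates.

Finally, if $\omega_k(I)\le\rho/2$, the $j$th coefficient of $\gamma_k^I$ is at most $4^{-j}\rho/2$ for $j\ge1$. By (9), the coefficients of $q$ differ from these by at most $\varepsilon_k/8$ for $j\le d_k$. Thus
$$\sigma(q)\le\rho/2+2^{d_k+1}\varepsilon_k/8<\rho. \qquad ∎$$

For the output, we add an affine function to each arc so that neighboring arcs meet at the mean of their end points. This at most doubles the error (8) on the real interval. Since $6\Lambda\varepsilon_k\le\varepsilon$, condition (3) follows.

The estimates leave room to round each coefficient of $q$ to within $8^{-d_k}$ before the test. Level $k$ can therefore be stored with $O(d_k)$ digits. In particular, the last and longest segments need only $O(\log(1/\varepsilon))$ digits, however large $n$ is.

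## IV. Cost of the method

In this section we show that the number of arcs is controlled by length. The difficulty is that sharp folds could force many subdivisions while contributing little length. We assume throughout that $P_0,\dots,P_n\subset K$.

### A. The number of arcs

The quantity $\omega_k(I)$ does not increase when $I$ is replaced by a subinterval. It has three further properties.

**(a)** If $\omega_k(I)\le\rho/2$, then $\omega_{k+1}(I)\le\Lambda\omega_k(I)$. Indeed, the complex arc lies within $\rho/2$ of a point of $K$.

**(b)** If $J$ is obtained from $I$ by $j\ge1$ bisections, then $\omega_k(J)\le6\cdot2^{-j}\omega_k(I)$. In the variable of $I$, the disc of $J$ has diameter $8\cdot2^{-j}$ and lies in $|z|\le5/2$, where the derivative is at most $2\omega_k(I)/3$.

**(c)** There is an absolute constant $\theta\in(0,1)$ such that each half $J$ of $I$ satisfies
$$\omega_k(J)\le2\,\ell^{\theta}\,\omega_k(I)^{1-\theta},$$
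where $\ell$ is the diameter of the real arc $\gamma_k(I)$. This is the two-constants theorem [12], applied to the components of $\gamma_k^I-\gamma_k^I(0)$ on $\{|z|<4\}\setminus[-1,1]$. The number $\theta$ is a lower bound on $|z|\le5/2$ for the harmonic measure of the slit.

By (c), an arc that is short enough at the end of a block of iterations needs only one bisection, however long the block was.

**Lemma 3.** *There is a dyadic partition $\mathcal D$ of $[-1,1]$ with $\#\mathcal D\le C\mathcal L_n$ such that $\omega_k(I)\le\rho/2$ for all $I\in\mathcal D$ and $k\le n$.*

*Proof.* We use blocks that shorten as they approach $n$. Put
$$k_i=\max\{n-i(i+1)/2,\,0\},$$
and let $m$ be the first index with $k_m=0$. We construct successively finer partitions $\mathcal D_m,\dots,\mathcal D_0$ satisfying
$$\omega_{k_i}(I)\le\tfrac{\rho}{2}\Lambda^{-i}\qquad(I\in\mathcal D_i). \tag{11}$$
Since $k_{i-1}-k_i\le i$, property (a) then gives $\omega_k(I)\le\rho/2$ for $k_i\le k\le k_{i-1}$. Thus $\mathcal D=\mathcal D_0$ satisfies the required bound on $\omega_k$.

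The choice of $\tau$ gives $\omega_0([-1,1])\le\rho/2$. By (b), we can take for $\mathcal D_m$ a uniform partition with at most $12\Lambda^m$ intervals.

Given $\mathcal D_i$ with $i\ge1$, call $I\in\mathcal D_i$ *long* if $\gamma_{k_{i-1}}(I)$ has diameter greater than
$$\ell_i=\tfrac{\rho}{2}\,(2\Lambda^{i-1})^{-1/\theta}.$$
The number $B_i$ of long intervals is at most $L_{k_{i-1}}/\ell_i$. Using (b), split each long interval into at most $12\Lambda^{i-1}$ pieces satisfying (11) with index $i-1$. Bisect every other interval once, which suffices by (c). Then
$$\#\mathcal D_{i-1}\le2\,\#\mathcal D_i+12\Lambda^{i-1}B_i,$$
and therefore
$$\#\mathcal D\le12(2\Lambda)^m+12\sum_{i=1}^m(2\Lambda)^{i-1}B_i . \tag{12}$$
Now $m\le1+\sqrt{2n}$ and $i\le1+\sqrt{2(n-k_{i-1})}$, while $1/\ell_i\le e^{Ci}$ and $L_0\ge c$. Hence the right side of (12) is at most $C\mathcal L_n$. ∎

*End of the proof of Theorem 1.* Apply Lemma 3 with $k$ in place of $n$. By Lemma 2, up to level $k$ the method never bisects an interval contained in an element of this partition. Level $k$ therefore has at most $C\mathcal L_k$ arcs, and at most twice as many trials. Since $d_k\le C(n-k+1)\log(1/\varepsilon)$, the number of operations is at most
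$$C\log^3(1/\varepsilon)\sum_{j=0}^nL_j\sum_{k=j}^n(n-k+1)^3e^{C\sqrt{k-j}} .$$
The inner sum is at most $Ce^{C\sqrt{n-j}}$ with a larger $C$. The same summation bounds the number of arcs, and the setup cost $O(d_0^3)$ is absorbed by the term $j=0$. ∎

### B. Comparison to the size of the curve

Under (4), the linear dependence on $L_n$ cannot be improved by any method that lists polynomial arcs. In this subsection the constants also depend on $G$ and $\chi$.

By Cauchy's estimate, $\gamma_n(I)$ has length less than $1$ for each $I\in\mathcal D$. Thus $L_n\le\#\mathcal D$. By (4), the terms of (12) with $i>i_0$ sum to at most $L_n/4$ for some fixed $i_0$. For large $n$ the first term is also at most $L_n/4$. Hence $B_i\ge cL_n$ for some $i\le i_0$.

For $\varepsilon\le\ell_{i_0}/4$, any curve within Fréchet distance $\varepsilon$ of $P_{k_{i-1}}$ must follow these $B_i$ long arcs in order. Its length is then at least $B_i\ell_i/2\ge cL_n$. A polynomial arc of degree $d$ and diameter at most $1$ has length at most $2d$. Every such approximation of $P_0,\dots,P_n$ by these arcs therefore has at least $cL_n$ coefficients.

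## V. The minimum number of calls

In this section we prove Theorem 2, writing $T=T_0$. If an algorithm makes too few calls, we construct another map that gives the same answers but has a different manifold. An analytic perturbation cannot be confined to a small region, so we must show that the manifold detects a polynomial vanishing at all the sampled points.

### A. Invisible perturbations

We use real trigonometric polynomials on $M$. In the non-angular variables we fix a period large enough for these functions to separate the points of $K$. Fix a complex strip $\Sigma$ containing the $1$-neighborhood of $T(\Omega)$.

Let $H$ be a trigonometric polynomial with $|H|\le\Delta$ on $\Sigma$, where $\Delta$ is small. Let $S$ be the time-one map of its Hamiltonian field $X_H$. It preserves area, and on $T(\Omega)$
$$S=\mathrm{id}+X_H+O(\Delta^2),\qquad X_H=O(\Delta). \tag{13}$$
Thus $\tilde T=S\circ T$ belongs to $\mathcal U$. We mark its segments with a tilde.

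Suppose the algorithm calls $T$ at $\xi_1,\dots,\xi_N$, and that $\nabla H$ vanishes at every $T(\xi_i)$. It then receives the same answers from $\tilde T$ and returns the same curves. Consequently
$$\operatorname{dist}(P_k,\tilde P_k)\le2\varepsilon\qquad(k\le n), \tag{14}$$
in whichever distance, parametric or Hausdorff, it guarantees.

The condition $\tilde P_k\subset K$ needed for (14) follows by induction. It holds for $k=0$ by Lemma 1. If (14) holds for $k-1$, then $\tilde P_k$ lies within $C(\varepsilon+\Delta)$ of $\Gamma$, hence in $K$.

### B. Polynomials on the homoclinic tangle

Choose a transverse homoclinic point $W(t)$ with $t>2\tau$. For a large integer $g\ge2$, shadowing its orbit gives a compact invariant hyperbolic set $X$ with the following standard properties [13,14].

- On $X$, the map is conjugate to the shift on binary sequences whose ones are at least $g$ places apart. A one records a passage near the homoclinic point, and the zero sequence is $x^*$.
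- Points whose codes agree at times $|i|\le m$ are within $Ce^{-cm}$.
- Local unstable manifolds are analytic arcs that vary continuously in the $C^1$ sense and contract backwards. Nearby points with the same past lie on the same one.

For $w,w'\in\{0,1\}^{\mathbb N}$ and a fixed integer $m_0$, let $y(w,w')\in X$ have ones exactly at
$$0,\qquad g+1,\qquad -g(m_0+i)\ \text{ if }w_i=1,\qquad g+1+g(m_0+i)\ \text{ if }w'_i=1 .$$
Let $Z$ be the compact set of these points, and put $y^*=y(0,0)$. Choose trigonometric polynomials $u=(u_1,u_2)$ that form local coordinates centered at $y^*$. We take the $u_1$ axis along the unstable direction and the $u_2$ axis along the stable one.

Take $\beta$ small and then $m_0$ large. The local unstable manifold of $y(w,0)$ then contains a graph
$$G_w:\quad u_2=\varphi_w(u_1),\qquad |u_1|\le\beta,$$
of slope at most $1$, which passes through all the points $y(w,w')$.

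If $w$ and $\hat w$ first differ at index $i$, the preimages of $G_w$ and $G_{\hat w}$ at time $-g(m_0+i)$ are a fixed distance apart. Since $T^{-1}$ is Lipschitz near $X$,
$$|\varphi_w(u_1)-\varphi_{\hat w}(u_1)|\ge e^{-Ci}. \tag{15}$$
In the same way, the $u_1$ coordinates of $y(w,w')$ and $y(w,\hat w')$ differ by at least $e^{-Ci}$ when $w'$ and $\hat w'$ first differ at index $i$.

If $w_i=0$ for $i>j$, the preimage of $G_w$ at the time of the earliest one lies in a fixed short arc of $\Gamma$ around the homoclinic point. Hence these $2^j$ graphs satisfy
$$G_w\subset P_1\cup\dots\cup P_m,\qquad m\le C(j+1). \tag{16}$$

For a polynomial $f$ in two variables, let $\|f\|$ be its supremum on a fixed polydisc containing $u(\Sigma)$.

**Lemma 4.** *(i) If $f$ has degree less than $D=2^j$ in each variable, then, with $m$ as in (16),*
$$\|f\|\le e^{CD}\max_{P_1\cup\dots\cup P_m}|f\circ u| .$$
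*(ii) If $f$ has total degree at most $d$, then $\|f\|\le e^{Cd}\max_Z|f\circ u|$.*

*Proof.* (i) Fix a real $u_1\in[-\beta,\beta]$ and interpolate $f(u_1,\cdot)$ at the $D$ heights of the graphs in (16). For each $w$, exactly $2^{j-i}$ of the other words first differ from it at index $i$. By (15), every Lagrange denominator is at least
$$\exp\Big(-C\sum_{i=1}^j i\,2^{j-i}\Big)\ge e^{-2CD}.$$
This bounds $f$, with a loss $e^{CD}$, for real $|u_1|\le\beta$ and $u_2$ in a fixed complex disc. Bernstein's growth inequality for a polynomial bounded on an interval extends the bound to complex $u_1$, with another factor $e^{CD}$.

(ii) By Siciak's theorem, this inequality holds for any compact subset of $\mathbb C^2$ that is not pluripolar [15]. If $u(Z)$ were pluripolar, Josefson's theorem [15] would give a plurisubharmonic function $\psi\not\equiv-\infty$ on $\mathbb C^2$ equal to $-\infty$ on $u(Z)$.

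A Cantor set with the separation (15) has positive capacity, because the uniform Bernoulli measure on it has logarithmic energy at most $C\sum i2^{-i}$. A subharmonic function on a plane domain that equals $-\infty$ on such a set is identically $-\infty$ [12].

Applied to $\zeta\mapsto\psi(\zeta,\varphi_w(\zeta))$, this shows that $\psi=-\infty$ on every graph $G_w$. Applied next to $\psi(u_1,\cdot)$, it shows that $\psi=-\infty$ on $[-\beta,\beta]\times\mathbb C$. A last application in the first variable gives $\psi\equiv-\infty$, a contradiction. ∎

### C. Dependence on the accuracy

Here we use (14) only in the Hausdorff distance. Let $D=2^j$ be the largest power of two below $c_1\log(1/\varepsilon)$, where $c_1$ is a small constant. The integer $m$ of (16) is $O(\log\log(1/\varepsilon))$, so $m\le n$.

Suppose $2N+1<D^2$. By linear algebra there is a real polynomial $f\ne0$, of degree less than $D$ in each variable, with $f(0)=0$ and $\nabla f=0$ at every $u(T(\xi_i))$. Normalize it by $\|f\|=\sqrt\varepsilon$ and take $H=f\circ u$.

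Let $y=\gamma_k(s)$ with $1\le k\le m$. By (14), some point of $\tilde P_{k-1}$ is within $2\varepsilon$ of $T^{-1}y$. Its image under $\tilde T$ is within $C\varepsilon$ of $S(y)$, and within $2\varepsilon$ of some point $\gamma_k(s')$. By (13),
$$\gamma_k(s')-\gamma_k(s)=X_H(y)+O(\varepsilon).$$

The first two derivatives of $\gamma_k$, and the Lipschitz constant of its inverse, are at most $e^{Cm}$. Hence $|s'-s|\le e^{Cm}\sqrt\varepsilon$ and
$$X_H(y)=(s'-s)\,\gamma_k'(s)+O(e^{Cm}\varepsilon).$$
Taking the cross product with $\gamma_k'(s)$ gives $|(H\circ\gamma_k)'(s)|\le e^{Cm}\varepsilon$.

The curve $P_1\cup\dots\cup P_m$ is connected and contains $y^*$, where $H=0$. Thus $|H|\le e^{Cm}\varepsilon$ on it. Since $m\le CD$, Lemma 4(i) yields $\sqrt\varepsilon\le e^{CD}\varepsilon$. This is false for small $c_1$, and we conclude that
$$N\ge c\log^2(1/\varepsilon). \tag{17}$$

### D. Dependence on the number of segments

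We now use (14) in the parametric distance. The idea is to displace one homoclinic orbit at a single point, so that it misses the stable manifold.

Let $h$ be a smooth function near $x^*$ that vanishes, with nonzero gradient, on the local stable manifold. Choose a small $r_0>0$ and $\lambda_1>1$ such that $|h\circ T|\ge\lambda_1|h|$ within $3r_0$ of $x^*$. We assume $\varepsilon\le r_0$.

Let $d\ge1$ be the least integer with $(d+1)(d+2)/2>N$, so that $d\le\sqrt{2N}+1$. There is a real polynomial $f$ of degree at most $d$, with $\|f\|=1$, that vanishes at every $u(T(\xi_i))$. By Lemma 4(ii), $|f\circ u|\ge e^{-Cd}$ at some point of $Z$.

The gradient of $f\circ u$ is bounded on real points. Deleting the ones of this point at times $|i|>Cd$, with $C$ large, therefore gives a homoclinic point $y\in Z$ with
$$|f(u(y))|\ge e^{-Cd}.$$
For some $m\le Cd$ we have $y=\gamma_k(s)$ with $1\le k\le m$. Increasing $m$ within the same bound, $T^iy$ lies on the local stable manifold, within $r_0$ of $x^*$, for all $i\ge m$.

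Let $Y$ be the closure of $\bigcup_{i\ne0}T^iZ$, which contains $x^*$. In each code of $Z$ the gap $g+1$ occurs exactly once, because all other gaps are multiples of $g$. Hence $Y$ and $Z$ are disjoint compact sets. By the Stone–Weierstrass theorem, there is a fixed trigonometric polynomial $b$ with $b\ge1$ on $Z$ and $|b|\le1/2$ on a complex neighborhood of $Y$. Define
$$H=\delta\,b^{D}\,(f\circ u)^2\,\big(u_2-u_2(y)\big),$$
with an integer $D$ and a number $\delta>0$ to be chosen. This function has four properties.

- Its gradient vanishes at every $T(\xi_i)$.
- It is bounded on $\Sigma$ by $\Delta=\delta e^{CD}$.
- On a fixed complex neighborhood of $Y$ we have $S-\mathrm{id}=O(\nu)$, where $\nu=\delta2^{-D}$.
- At $y$ we have $dH=\delta\, b^D(f\circ u)^2\,du_2$. The stable direction there is close to the $u_2$ axis, so the component of $X_H(y)$ normal to it is at least $\delta e^{-Cd}$.

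We follow the perturbed orbit, assuming that $e^{Cm}\Delta$ is small. Lemma 1, applied on a small polydisc about $x^*$ and followed by a bounded number of iterations, gives $\tilde\gamma_0(s)-\gamma_0(s)=O(\nu)$. Every point of the reference orbit other than $y$ belongs to $Y$. Each step thus adds an error $O(\nu)$, except the step arriving at $y$, which is described by (13). Therefore
$$\tilde\gamma_{k+m}(s)=T^my+DT^m(y)X_H(y)+O\big(e^{Cm}(\nu+\Delta^2)\big).$$
The derivative $DT^m(y)$ preserves stable directions and changes lengths and areas by factors at most $e^{Cm}$. Consequently
$$|h(\tilde\gamma_{k+m}(s))|\ge\delta e^{-C_0d}-e^{C_0d}(\nu+\Delta^2),$$
where $C_0$ does not depend on $D$ or $\delta$.

Choose $D=C_1d$ with $C_1$ a large integer, and then $\delta=e^{-C_2d}$ with $C_2$ large. The smallness assumptions hold, and the right side is at least $\delta e^{-C_0d}/2$. This exceeds $\nu$ by as large a constant factor as we wish. While the perturbed orbit stays within $3r_0$ of $x^*$, it then satisfies
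$$|h\circ\tilde T|\ge\lambda_1|h|-C\nu\ge\tfrac12(1+\lambda_1)|h| .$$
It must leave this neighborhood within $Cd$ further steps. At that time it is more than $2\varepsilon$ from the reference orbit.

By (14), this forces $n\le Cd\le C(\sqrt N+1)$. Together with (17), this proves Theorem 2. ∎

### E. Consequences for chaotic manifolds

By (16), the first $n$ segments contain $e^{cn}$ disjoint strands over a common interval, for large $n$. This has two consequences.

First, two of these strands come within $Ce^{-cn}$ of each other. An accuracy finer than this separation requires $n=O(\log(1/\varepsilon))$. In that range, (17) matches Theorem 1 even in the Hausdorff distance.

Second, the total length $L=L_0+\dots+L_n$ is at least $ce^{cn}$. Hence $\mathcal L_n\le Le^{C\sqrt n}=L^{1+o(1)}$ without assuming (4). Moreover, $L_ne^{-\chi n}$ is unbounded for small $\chi>0$, and (4) holds with $G=1$ whenever this sequence reaches a new maximum. The strictly linear bound therefore holds for infinitely many $n$.

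## VI. An example application

We apply the results to the two systems studied in [8]. The Chirikov–Taylor map is an analytic diffeomorphism of the torus. Taking $K=M$, Theorem 1 holds at its saddle $(0,0)$ for every positive value of the parameter and every $n$.

The conservative Duffing oscillator has Hamiltonian
$$p^2/4-2q^2+q^4+F\,q\cos\omega t .$$
Its stroboscopic map is analytic and area-preserving. It has invariant curves enclosing arbitrarily large discs [16], so the unstable manifold of any saddle is bounded.

For $F=0$, a separatrix of the origin is $q(t)=\sqrt2\,\mathrm{sech}(\sqrt2\,t)$. The corresponding Melnikov potential is
$$\int_{-\infty}^{\infty}q(t)\cos\omega(t+t_0)\,dt=\pi\,\mathrm{sech}\Big(\frac{\pi\omega}{2\sqrt2}\Big)\cos\omega t_0 .$$
Its critical points are nondegenerate, so the central saddle has transverse homoclinic points for every $\omega>0$ and all sufficiently small $F\ne0$ [17].

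Both theorems then apply. In the range of Theorem 2, the number of one-period integrations needed to trace this manifold is of exact order $(n+\log(1/\varepsilon))^2$. The corresponding counts in [8] are $ne^{\chi n}$ for mapping-refinement and $e^{\chi n}$ for interpolant-mapping.

## VII. Conclusions

For analytic planar maps, the number of calls needed to trace $n$ primary segments with a guaranteed error grows quadratically in $n$. The graded-mapping method attains this order, and a transverse homoclinic point makes it unavoidable. Under exponential growth of the segments, the remaining work is proportional to their length, as is the size of any explicit representation by polynomial arcs at a fixed small error.

These results are asymptotic. We have not optimized the constants, and we report no numerical experiments. Calls are counted as exact evaluations. With equally spaced or Chebyshev nodes, whose Lagrange polynomials are of size $e^{O(D)}$, values with $O(n+\log(1/\varepsilon))$ digits suffice, but such values cost more than fixed-precision ones.

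The $n^2$ lower bound uses the parametric error (3). We do not know whether fewer calls suffice for a purely geometric approximation when $n$ is much larger than $\log(1/\varepsilon)$. Maps of finite smoothness are also not covered.

## References

1. D. Hobson, J. Comput. Phys. **104**, 14 (1993).
2. B. Krauskopf and H. Osinga, J. Comput. Phys. **146**, 404 (1998).
3. Z. You, E. J. Kostelich and J. A. Yorke, Int. J. Bifurcation Chaos **1**, 605 (1991).
4. R. H. Goodman and J. K. Wróbel, Int. J. Bifurcation Chaos **21**, 2017 (2011).
5. X. Cabré, E. Fontich and R. de la Llave, Indiana Univ. Math. J. **52**, 283 and 329 (2003); J. Differential Equations **218**, 444 (2005).
6. A. Wittig, M. Berz, J. Grote, K. Makino and S. Newhouse, Regul. Chaotic Dyn. **15**, 107 (2010).
7. W. D. Kalies, S. Kepley and J. D. Mireles James, SIAM J. Appl. Dyn. Syst. **17**, 157 (2018); arXiv:1706.10107.
8. D. Ciro, I. L. Caldas, R. L. Viana and T. E. Evans, Chaos **28**, 093106 (2018); arXiv:1710.10140.
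9. B. H. Tongue and K. Gu, J. Appl. Mech. **55**, 461 (1988).
10. Y. Yomdin, Israel J. Math. **57**, 285 (1987); Ergodic Theory Dynam. Systems **11**, 583 (1991).
11. J. F. Traub, G. W. Wasilkowski and H. Woźniakowski, *Information-Based Complexity* (Academic Press, 1988).
12. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).
13. A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).
14. K. Palmer, *Shadowing in Dynamical Systems* (Kluwer, 2000).
15. M. Klimek, *Pluripotential Theory* (Oxford University Press, 1991).
16. R. Dieckerhoff and E. Zehnder, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **14**, 79 (1987).
17. J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983).
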